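\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb}

\newcommand{\mypar}[1]{\vspace{0.03in}\noindent{\bf #1.}}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Consensus and Products of Random Stochastic Matrices: A Short Proof of the Exact Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Averaging over a random network is governed by products $W_k\cdots W_1$ of independent identically distributed symmetric stochastic matrices. Bajovi\'c, Xavier, Moura and Sinopoli found the exact exponential rate at which these products converge in probability to consensus. We give a short, self-contained proof of their theorem. The proof never estimates how much a product contracts. It applies Markov's inequality to blocks of fixed length, and uses the fact that the high moments of a random variable in $[0,1]$ tend to the probability that it equals $1$. The diagonal entries are assumed positive, but no entries need to be bounded away from zero.
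\end{abstract}

\textbf{Keywords:} Consensus, random stochastic matrices, large deviations, exponential rate, moment method.

\section{Introduction}
\label{section-intro}
In gossip algorithms, and in consensus over links that fail at random, $N$ nodes multiply their state vector at each time $k$ by a random symmetric stochastic matrix $W_k$. Their distance from consensus is measured by the spectral norm $\|W_k\cdots W_1-J\|$, where $J=\frac1N\mathbf 1\mathbf 1^\top$. Suppose that the $W_k$ are independent and identically distributed (i.i.d.), and that their diagonal entries and all their other nonzero entries are at least some $\delta>0$. Bajovi\'c, Xavier, Moura and Sinopoli~\cite[Theorem~9]{BXMS} proved that, for every $\epsilon\in(0,1]$,
\begin{equation}
\label{eq-rate}
\lim_{k\to\infty}\frac1k\log\mathbb P\left(\|W_k\cdots W_1-J\|\geq\epsilon\right)=\log p_{\max}.
\end{equation}
Here $p_{\max}$ is the largest probability of a collection of graphs whose union is disconnected. The lower bound in~\eqref{eq-rate} comes from the event that the network stays disconnected. The difficulty lies in the upper bound, which must also account for networks that become connected but mix slowly.

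\mypar{Contributions} We prove the upper bound with one application of Markov's inequality. The only deterministic input is that the norm in~\eqref{eq-rate} is at most $1$, with equality exactly when the union of the graphs is disconnected. We derive this from a one-line identity. The constant $\delta$ plays no role, and the case of an infinite rate needs no separate argument.

The idea is as follows. Cut time into blocks of a fixed length $m$, and let $Z\in[0,1]$ be the norm associated with one block. After $n$ blocks, Markov's inequality bounds the probability in~\eqref{eq-rate} by $\epsilon^{-q}(\mathbb E[Z^q])^n$, for any $q>0$. The factor $\epsilon^{-q}$ does not affect the exponential rate, so $q$ may be as large as we like. As $q$ grows, $\mathbb E[Z^q]$ tends to $\mathbb P(Z=1)$: blocks that contract, however slightly, drop out. What remains is the probability that a block is disconnected, which is $p_{\max}^m$ up to a factor bounded independently of $m$.

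\mypar{Review of the literature} The proof in~\cite{BXMS} is quantitative. It bounds the nonzero entries of a product from below by powers of $\delta$, and turns these bounds into a contraction estimate through the graph Laplacian and Fiedler's bound on algebraic connectivity (Lemma~11 and Corollary~12 there). It then introduces the stopping times at which the network becomes connected and optimizes over their spacing (Lemma~14). Finally, it splits into cases according to their number and counts their possible positions (Lemma~15). We need none of these steps. We do keep the lower bound argument of~\cite{BXMS}, and with it the content of Lemmas~10 and~13 there. Both are proved below, the second without the Laplacian estimate on which it rests in~\cite{BXMS}.

The removal of $\delta$ is not new. The journal version~\cite{BXMS-journal}, as quoted in~\cite[Theorem~5]{Bajovic}, assumes only positive diagonals and allows the shrinking threshold $1/k$.\footnote{Our recollection is that~\cite{BXMS-journal} also allows general subexponential thresholds and retains the stopping time argument. We have not rechecked its text, so the step-by-step comparison above is with~\cite{BXMS}.} We therefore prove the theorem in this stronger form, and claim only the proof as our contribution.

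The tools are classical. Reference~\cite{Boyd} analyzes gossip by Markov's inequality with the second moment, which bounds the rate but does not in general attain it. Splitting a product into independent blocks is standard in the study of random consensus, e.g.,~\cite{TSJ}. Our moment bound is Chernoff's bound for sums of copies of $\log Z$, and letting $q\to\infty$ is the usual way to evaluate a Cram\'er rate function at an endpoint of the support~\cite{DZ}. The property that a matrix shortens every vector it does not fix is known as paracontraction~\cite{NN}. Sum-of-squares identities for averaging matrices appear in~\cite{NOOT}, and~\cite{LMAY} studies contraction in terms of the second singular value. We know of no earlier derivation of~\eqref{eq-rate} by high moments. No result from these references is assumed below.

\mypar{Paper organization} Section~\ref{section-setup} gives the model and defines $p_{\max}$. Section~\ref{section-main} states and proves the theorem. Section~\ref{section-conclusion} concludes.

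\section{Problem setup}
\label{section-setup}

\mypar{Model for the random matrices $W_k$} Fix $N\geq2$. A matrix is stochastic if it is nonnegative and each of its rows sums to $1$. We write $\|\cdot\|$ for the Euclidean norm of a vector and the spectral norm of a matrix.

\begin{assumption}
\label{assumption}
The $N\times N$ matrices $W_1,W_2,\ldots$ are i.i.d., and every realization is symmetric, stochastic, and has positive diagonal entries.
\end{assumption}

Every process that satisfies Assumption~1 of~\cite{BXMS} satisfies this assumption. For $s>t\geq0$, put
\[
\Phi(s,t)=W_s\cdots W_{t+1},\qquad \widetilde\Phi(s,t)=\Phi(s,t)-J.
\]
The rows and columns of $W_k$ sum to $1$, so $W_kJ=JW_k=J=J^2$. Consequently,
\begin{equation}
\label{eq-product}
\widetilde\Phi(s,t)=\widetilde\Phi(s,u)\,\widetilde\Phi(u,t),\qquad s>u>t.
\end{equation}

\mypar{Graph process and disconnected collections} We use the notation of~\cite{BXMS}. The graph $G(W)$ has vertices $1,\ldots,N$, and has an edge $\{i,j\}$, $i\neq j$, whenever $W_{ij}>0$. Let $G_t=G(W_t)$, and let $\mathcal G$ be the finite set of possible values of $G_t$. We write $\Gamma(s,t)$ for the union of $G_{t+1},\ldots,G_s$.

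\begin{definition}
A nonempty set $\mathcal H\subseteq\mathcal G$ is a \emph{disconnected collection} if the union of its graphs is disconnected. The disconnected collections that are maximal under inclusion form the set $\Pi^\star(\mathcal G)$. We put
\[
p_{\mathcal H}=\mathbb P(G_1\in\mathcal H),\qquad
p_{\max}=\max_{\mathcal H\in\Pi^\star(\mathcal G)}p_{\mathcal H},
\]
with $p_{\max}=0$ if $\Pi^\star(\mathcal G)$ is empty, and with the convention $\log0=-\infty$.
\end{definition}

\begin{example}[Gossip on a tree]
Let $N\geq3$, and let $G_t$ consist of a single edge $\{i,j\}$ of a fixed spanning tree, chosen with probability $p_{ij}>0$. The maximal collections are those that omit exactly one edge, so $p_{\max}=1-\min p_{ij}$.
\end{example}

\section{Exponential rate for consensus}
\label{section-main}

\begin{theorem}
\label{theorem-main}
Let Assumption~\ref{assumption} hold, and let $\epsilon_k\in(0,1]$ satisfy $\frac1k\log\epsilon_k\to0$. Then
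\[
\lim_{k\to\infty}\frac1k\log\mathbb P\left(\|\widetilde\Phi(k,0)\|\geq\epsilon_k\right)=-I,
\qquad
I=\begin{cases}+\infty&\text{if }\Pi^\star(\mathcal G)=\emptyset,\\ |\log p_{\max}|&\text{otherwise.}\end{cases}
\]
\end{theorem}

A constant threshold $\epsilon_k=\epsilon\in(0,1]$ gives the main theorem of~\cite{BXMS}. By our conventions, $-I=\log p_{\max}$ in both cases. It thus suffices to show that
\begin{align}
\label{eq-lower}
\liminf_{k\to\infty}\frac1k\log\mathbb P\left(\|\widetilde\Phi(k,0)\|\geq\epsilon_k\right)&\geq\log p_{\max},\\
\label{eq-upper}
\limsup_{k\to\infty}\frac1k\log\mathbb P\left(\|\widetilde\Phi(k,0)\|\geq\epsilon_k\right)&\leq\log p_{\max}.
\end{align}

\subsection{Proof of the lower bound~\eqref{eq-lower}}
We begin by identifying the products that do not contract.

\begin{lemma}
\label{lemma-norm}
For every realization and all $s>t$, we have $\|\widetilde\Phi(s,t)\|\leq1$, with equality if and only if $\Gamma(s,t)$ is disconnected.
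\end{lemma}

The graph $\Gamma(k,0)$ is disconnected exactly when $G_1,\ldots,G_k$ all lie in one $\mathcal H\in\Pi^\star(\mathcal G)$. For a given $\mathcal H$, this has probability $p_{\mathcal H}^k$. Lemma~\ref{lemma-norm} and the union bound therefore give
\begin{equation}
\label{eq-atom}
p_{\max}^k\leq\mathbb P\left(\|\widetilde\Phi(k,0)\|=1\right)\leq|\Pi^\star(\mathcal G)|\,p_{\max}^k.
\end{equation}
Since $\epsilon_k\leq1$, the left inequality proves~\eqref{eq-lower}.

\begin{IEEEproof}[Proof of Lemma~\ref{lemma-norm}]
Let $W$ be a realization, $x\in\mathbb R^N$, and $y=Wx$. The rows and columns of $W$ sum to $1$, so expanding the square gives
\begin{equation}
\label{eq-identity}
\sum_{i,j}W_{ij}(x_j-y_i)^2=\|x\|^2-2\|y\|^2+\|y\|^2=\|x\|^2-\|Wx\|^2.
\end{equation}
Hence $\|Wx\|\leq\|x\|$. If equality holds, then $x_j=y_i$ whenever $W_{ij}>0$. Taking $j=i$ shows that $Wx=x$, and then $x_i=x_j$ on every edge of $G(W)$. Conversely, if $x_i=x_j$ on every edge of $G(W)$, then $Wx=x$.

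Apply this to $W_{t+1},\ldots,W_s$ in turn. No factor increases the norm, and a factor that preserves the norm passes its input on unchanged. Thus $\|\Phi(s,t)x\|\leq\|x\|$, with equality if and only if $x$ is constant on each component of $\Gamma(s,t)$.

Finally, $\widetilde\Phi(s,t)$ annihilates $\mathbf 1$ and agrees with $\Phi(s,t)$ on $\mathbf 1^\perp$, so
\[
\|\widetilde\Phi(s,t)\|=\max\left\{\|\Phi(s,t)x\|:\ \|x\|=1,\ x\perp\mathbf 1\right\}\leq1.
\]
The maximum equals $1$ if and only if some unit vector $x\perp\mathbf 1$ is constant on each component of $\Gamma(s,t)$. Such a vector exists if and only if there are at least two components.
\end{IEEEproof}

\subsection{Proof of the upper bound~\eqref{eq-upper}}
Fix $r>p_{\max}$. By~\eqref{eq-atom}, we can fix a block length $m$ so large that $Z=\|\widetilde\Phi(m,0)\|$ satisfies $\mathbb P(Z=1)<r^m$. Since $0\leq Z\leq1$, bounded convergence gives $\mathbb E[Z^q]\to\mathbb P(Z=1)$ as $q\to\infty$. We can therefore fix $q>0$ such that
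\[
\mathbb E[Z^q]\leq r^m.
\]

For $k\geq m$, let $n=\lfloor k/m\rfloor$. The block norms $Z_l=\|\widetilde\Phi(lm,(l-1)m)\|$, $l=1,\ldots,n$, are independent copies of $Z$. By~\eqref{eq-product}, we have $\|\widetilde\Phi(k,0)\|\leq Z_1\cdots Z_n$, because the incomplete last block, if there is one, has norm at most $1$. Markov's inequality now gives
\[
\mathbb P\left(\|\widetilde\Phi(k,0)\|\geq\epsilon_k\right)
\leq\epsilon_k^{-q}\left(\mathbb E[Z^q]\right)^n
\leq\epsilon_k^{-q}\,r^{mn}.
\]
Here $m$ and $q$ do not depend on $k$, so $\frac qk\log\epsilon_k\to0$ and $mn/k\to1$. The left side of~\eqref{eq-upper} is thus at most $\log r$. Letting $r\downarrow p_{\max}$ proves~\eqref{eq-upper}, including when $p_{\max}=0$. Theorem~\ref{theorem-main} follows.\hfill$\blacksquare$

\mypar{Remark} The proof uses symmetry only to know that the columns of $W_k$ sum to $1$. It applies unchanged to i.i.d.\ doubly stochastic matrices with positive diagonals, if $\{i,j\}$ is declared an edge of $G(W)$ whenever $W_{ij}+W_{ji}>0$. The condition on the diagonal cannot simply be dropped. If $N=2$ and every $W_k$ swaps the two coordinates, then every $G_k$ is connected, yet $\|\widetilde\Phi(k,0)\|=1$ for all $k$.

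\section{Conclusion}
\label{section-conclusion}
We derived the exact rate of Bajovi\'c, Xavier, Moura and Sinopoli from the identity~\eqref{eq-identity}, a union bound, and Markov's inequality. The argument also explains why the rate depends on neither the threshold nor the sizes of the weights. The threshold enters only through a prefactor. The weights enter only through $\mathbb E[Z^q]$, whose limit records only whether a block contracts at all, and this is decided by the graphs alone.

\end{document}
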